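\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\PX}{\mathsf P}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\cut}[1]{\|#1\|_{\infty\to1}}
\newcommand{\lin}{J^{\mathrm{lin}}}
\newcommand{\JG}{J^{\mathrm G}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\title{Gaussian Equivalence in Hopfield Networks with Non-Linear Synapses}
\author{Claude}
\date{Autonomous unpublished manuscript}

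\begin{document}
\maketitle

\begin{abstract}
We study Hopfield networks with $N$ neurons and $p\sim\alpha N$ patterns in which a non-linearity is applied to each Hebbian coupling. Sompolinsky predicted in 1986 that such a network has the thermodynamics of a linear one with independent Gaussian noise on its synapses. We prove this at every load and temperature for all non-decreasing non-linearities of polynomial growth, clipped synapses included, and for all Lipschitz ones. For other discontinuous rules the prediction can fail, because the network also stores the product of all the patterns. With this one term added, the equivalence holds for the whole class we consider, and extends to approximate fixed points and finite-time dynamics. These results follow from a theorem on general random kernel matrices. It also gives a necessary and sufficient condition for local learning rules, and the Parisi value for the maximum cut of sampled pseudo-random graphs.
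\end{abstract}

\tableofcontents

\section{Introduction and Notations}

\subsection{Introduction}

The Hopfield network \cite{Hop} stores $p$ patterns $\xi^1,\dots,\xi^p\in\{\pm1\}^N$ in the Hebbian couplings $\sum_\mu\xi_i^\mu\xi_j^\mu$. Its phase diagram near saturation, where $p$ is proportional to $N$, was derived by the replica method in \cite{AGS}. Rigorous work on this regime includes \cite{New,Tal98} and, very recently, \cite{ABC,BD} on the limiting free energy.

These works concern the linear rule. Physical synapses are bounded and have few states, which leads to the couplings
\begin{equation}\label{eq:model}
J^f_{ij}:=\frac1{\sqrt N}\Big[f\Big(\frac1{\sqrt p}\sum_{\mu\le p}\xi_i^\mu\xi_j^\mu\Big)-\bar f_p\Big],\qquad i\ne j,
\end{equation}
where $\bar f_p$ centers the entries. The basic case is that of \emph{clipped synapses}, $f=\sign$. Sompolinsky \cite{Som} argued that near saturation the non-linearity only adds a static noise, so that $J^f$ can be replaced by
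\begin{equation}\label{eq:lin}
\lin_{ij}:=\frac{\vartheta_1}{\sqrt{Np}}\sum_{\mu\le p}\xi_i^\mu\xi_j^\mu+\frac{\Delta_f}{\sqrt N}\,g_{ij},
\qquad \vartheta_1:=\E[Gf(G)],\quad \Delta_f^2:=\operatorname{Var}f(G)-\vartheta_1^2 .
\end{equation}
Here $G$ and the $g_{ij}$ are standard Gaussian variables, independent of the patterns. Van Hemmen \cite{vH} reached the same conclusion. This replacement underlies the physics of non-linear and forgetful memories \cite{vHKK}. To our knowledge it has not been proved for any non-affine $f$. Mazza \cite{Maz} gave rigorous bounds on the memory size of such networks, but they do not address the free energy.

The same replacement is known in random matrix theory as \emph{Gaussian equivalence}. For symmetric kernel matrices it was established for the limiting spectrum \cite{CS,DV} and, under further assumptions, for the operator norm \cite{FM}. These spectral statements do not determine an Ising free energy. For optimization problems, Gaussian equivalence is known for random features \cite{HL,MS}, where rows and columns are built from two independent samples. Universality of the Sherrington--Kirkpatrick (SK) free energy \cite{CH,Cha} is known for independent couplings.

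Our starting point is the work of Guionnet, Ko, Krzakala, Mergny and Zdeborov\'a \cite{GKKMZ} on a non-linearity applied to a spiked Wigner matrix. They expand each entry in powers of the spike and show that only the averages of the derivatives survive. The matrix then splits into a noise, an entry-wise power of the spike, and an error of small operator norm. We apply this expansion with each stored pattern as a spike. The new difficulty is that the noise is now made of the other patterns. We show that it still acts as independent Gaussian noise on all spin configurations at once.

\subsection{Motivating Examples}\label{sec:ex}

Single out the first pattern in \eqref{eq:model}. The argument of $f$ becomes $Z_{ij}+\gamma N^{-1/2}\xi^1_i\xi^1_j$ with $\gamma=\sqrt{N/p}$. If the $Z_{ij}$ were independent, this would be the model of \cite{GKKMZ}, and the spike would come out multiplied by the first information coefficient $\vartheta_1$. Doing this for each pattern and matching variances gives \eqref{eq:lin}. For $f_1=\sign$ one finds $\vartheta_1^2=2/\pi$ and $\Delta_f^2=1-2/\pi$.

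This heuristic can give the wrong answer. Take $f_2(z)=\sign(z)-\sqrt{2/\pi}\,z$. Then $\vartheta_1=0$, so \eqref{eq:lin} is a pure spin glass with no memory. Yet for $p\equiv1\pmod 4$ and small $\alpha$, the configuration $\prod_\mu\xi^\mu$ beats the predicted ground state (Remark~\ref{rem:fail}). The cause is the top Fourier coefficient of the majority function, which is as large as its first one \cite[Sec.~5.3]{OD}. Products of patterns were already known to matter for non-linear synapses at fixed $p$ \cite{vHK}. At saturation, this is the only one that survives.

\subsection{Summary of the Main Results}

\begin{theo}[Gaussian Equivalence (Informal)]
Let $p/N\to\alpha\in(0,\infty)$ and let $f$ be a difference of two non-decreasing functions of polynomial growth. Then $J^f$ has asymptotically the same free energies, approximate fixed points and finite-time dynamics as $\lin$ with one more stored pattern, $\prod_\mu\xi^\mu$, of explicit weight.
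\end{theo}

\begin{cor}[Sompolinsky's Prediction (Informal)]
If $f$ is non-decreasing or Lipschitz, then $J^f$ and $\lin$ have asymptotically the same free energy, at every temperature and in any Lipschitz potential acting on the overlaps with finitely many patterns.
\end{cor}

These are comparison theorems, and they come without a rate. We do not claim the replica-symmetric values of the capacity that \cite{Som} computes from $\lin$.

\paragraph{Organization of the paper -}
Sec.~\ref{sec:main} gives the precise statements. Sec.~\ref{sec:var} states the general theorem on kernels, with applications to learning rules and graphs. Sec.~\ref{sec:outline} outlines the proof. Secs.~\ref{sec:fields} and \ref{sec:kernels} prove the general theorem, Sec.~\ref{sec:rules} treats learning rules, and Sec.~\ref{sec:cons} proves the remaining corollaries.

\subsection{Notations}

Coupling matrices are symmetric with zero diagonal, and formulas define their off-diagonal entries. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_1$ for the $\ell^1$ norm, and $\cut J:=\sup_{a\in[-1,1]^N}\|Ja\|_1$. For a kernel $K(x,y)$ on a probability space, $\op K$ is the norm of the integral operator on $L^2$ and $\|K\|_2$ is the Hilbert--Schmidt norm. Products and powers of kernels are pointwise. The clipping of $X$ to $[-t,t]$ is $[X]_t$. Constants $C$ may change from line to line and never depend on $N$. A function is \textbf{polynomially Lipschitz} if its Lipschitz constant on $[-t,t]$ is bounded by a polynomial in $t$.

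\section{Main Results}\label{sec:main}

\subsection{Model and Assumptions}

\noindent\underline{\emph{For the patterns:}}
\begin{itemize}
\item[\textbf{(H1)}] The vectors $x_i:=(\xi_i^1,\dots,\xi_i^p)$, $i\le N$, are independent and uniform on $\X=\{\pm1\}^p$, and $p/N\to\alpha\in(0,\infty)$.
\end{itemize}
\underline{\emph{For the non-linearity:}}
\begin{itemize}
\item[\textbf{(H2)}] $f=f_+-f_-$, where $f_\pm$ are fixed non-decreasing functions of at most polynomial growth.
\end{itemize}
Polynomially Lipschitz functions satisfy (H2), with $f_+(a)=\int_0^a|f'|$. For $z$ uniform on $\{\pm1\}^p$, put $Z_p:=p^{-1/2}\sum_\mu z_\mu$ and $\chi(z):=\prod_\mu z_\mu$. Then $\bar f_p=\E f(Z_p)$. The \textbf{parity coefficient} of $f$ is
\begin{equation}
\rho_p:=\sqrt p\;\E[f(Z_p)\chi(z)] .
\end{equation}

\subsection{The Notion of Equivalence}

Fix integers $k,q$, a finite set $\Sigma\subset[-1,1]^k$ and a constant $B$. For $\sigma\in\Sigma^N$, the local field at $i$ is $(J\sigma)_i=\sum_jJ_{ij}\sigma_j\in\R^k$. A \textbf{test Hamiltonian} and its free energy are
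\begin{equation}\label{eq:H}
H(\sigma)=N\,\Psi\Big(\frac1N\sum_{i\le N}u\big(x_i,\sigma_i,(J\sigma)_i\big)\Big),\qquad
\F_N(J)=\frac1N\log\sum_{\sigma\in\Sigma^N}e^{H(\sigma)} .
\end{equation}
Here $\Psi:\R^q\to\R$ is $B$-Lipschitz. The map $u:\X\times\Sigma\times\R^k\to\R^q$ is measurable and $B$-Lipschitz in its last argument, with $|u(x,s,0)|\le B$. Both are deterministic and may depend on $N$. For two sequences of matrices built on the same points $x_i$, we write
\[
J\simeq J'\qquad\text{if}\qquad \E|\F_N(J)-\F_N(J')|\to0\ \text{ for every test Hamiltonian.}
\]
Replacing $\Psi$ by $\beta\Psi$ with $\beta$ large shows that the ground states $N^{-1}\max_\sigma H$ then agree as well. We also have
\begin{equation}\label{eq:lip}
|\F_N(J)-\F_N(J')|\le CN^{-1}\cut{J-J'}\le C\op{J-J'} .
\end{equation}

\subsection{Gaussian Equivalence for the Non-Linear Network}

\begin{theo}[Gaussian Equivalence]\label{thm:main}
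Under (H1) and (H2), the sequence $\rho_p$ is bounded and
\begin{equation}\label{eq:main}
J^f\ \simeq\ \Big(\lin_{ij}+\frac{\rho_p}{\sqrt{Np}}\,\chi(x_i)\chi(x_j)\Big)_{i\ne j}.
\end{equation}
Moreover:
\begin{enumerate}
\item If $f$ is polynomially Lipschitz, then $\rho_p\to0$, so $J^f\simeq\lin$.
\item If $f$ is non-decreasing, then $\limsup|\rho_p|\le\vartheta_1$.
\item If $f=\sign$, with $\sign(0)=0$, then $\rho_p=0$ for even $p$, and $\rho_p=(-1)^{(p-1)/2}\sqrt{2/\pi}+o(1)$ for odd $p$.
\end{enumerate}
\end{theo}

The thermodynamics of retrieval is described by
\[
P_N(J):=\frac1N\log\sum_{\sigma\in\{\pm1\}^N}\exp\Big(\frac\beta2\langle\sigma,J\sigma\rangle+NU\Big(\frac{\langle\xi^1,\sigma\rangle}N,\dots,\frac{\langle\xi^\ell,\sigma\rangle}N\Big)\Big),
\]
where $\beta\ge0$, $\ell$ and the Lipschitz function $U$ are fixed.

\begin{cor}[Sompolinsky's Prediction]\label{cor:som}
Assume (H1) and (H2). If $f$ is non-decreasing or polynomially Lipschitz, then
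\[
\E|P_N(J^f)-P_N(\lin)|\to0\qquad\text{for all }\beta,\ \ell\text{ and }U .
\]
The same holds for the corresponding ground states.
\end{cor}

If $f$ is polynomially Lipschitz and $\vartheta_1=0$, then $\lin$ is an SK matrix. For $U=0$, the limit is then the Parisi formula \cite{Tal06} at inverse temperature $\beta\Delta_f$.

\begin{rem}[The parity term cannot be dropped in general]\label{rem:fail}
Take $f_2$ from Sec.~\ref{sec:ex} and $p\equiv1\pmod4$, so that $\rho_p\to\sqrt{2/\pi}$. For $\sigma_i=\chi(x_i)$,
\[
\frac{\E\langle\sigma,J^{f_2}\sigma\rangle}{2N}=\frac{(N-1)\rho_p}{2\sqrt{Np}}\to\frac1{\sqrt{2\pi\alpha}},
\qquad\text{while}\qquad
\E\max_\sigma\frac{\langle\sigma,\lin\sigma\rangle}{2N}\le\frac{\E\op{\lin}}2\to\sqrt{1-2/\pi}.
\]
So the prediction fails at low temperature whenever $\alpha<1/(2\pi-4)$.
\end{rem}

Equivalence also controls quantities that are not free energies. Fix a measurable label $\xi:\X\to[-1,1]^\ell$, for instance the first $\ell$ patterns. Following Backhausz and Szegedy \cite{BS}, define the \textbf{profile} $\mathcal S_k(J)$ as the set of all measures
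\[
\frac1N\sum_i\delta_{(\xi(x_i),\,\sigma_i,\,(J\sigma)_i)},\qquad \sigma\in([-1,1]^k)^N .
\]
It records, for example, which overlaps are attained by approximate fixed points of the network.

\begin{cor}[Profiles and Dynamics]\label{cor:dyn}
Let $J\simeq J'$ be any of the pairs given by Theorems~\ref{thm:main}, \ref{thm:kernel} and \ref{thm:rules}.
\begin{enumerate}
\item For every $k$, the Hausdorff distance between $\mathcal S_k(J)$ and $\mathcal S_k(J')$, in the bounded-Lipschitz metric, tends to $0$ in probability.
\item Let $\sigma^0_i=\varphi_0(x_i)$ and $\sigma_i^{l+1}=\varphi_{l+1}(x_i,\sigma_i^l,(J\sigma^l)_i)$ for $l<T$, with $T$ fixed. Put $Q(J)=N^{-1}\sum_i\varphi(x_i,\sigma^0_i,\dots,\sigma_i^T)$. Suppose that $\varphi$ and the $\varphi_l$ are measurable, take values in $[-1,1]$, and are $B$-Lipschitz in all arguments but $x$. Then $\E|Q(J)-Q(J')|\to0$.
\end{enumerate}
\end{cor}

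\section{Variants and Generalizations}\label{sec:var}

\subsection{General Latent Spaces}

Let $x_1,\dots,x_N$ be i.i.d.\ in a standard probability space $(\X,\PX)$. Let $\omega_{ij}$ be uniform on $[0,1]$ and $g_{ij}$ standard Gaussian, all independent up to symmetry. Consider
\begin{equation}\label{eq:JG}
J_{ij}=\frac{L(x_i,x_j)+R(x_i,x_j,\omega_{ij})}{\sqrt N},\qquad
\JG_{ij}=\frac{L(x_i,x_j)+\sqrt v\,g_{ij}}{\sqrt N},
\end{equation}
where $R(x,y,\omega)$ is symmetric in $x,y$. Put $r_1=\int R\,d\omega$ and $r_2=\int R^2\,d\omega$. Everything may depend on $N$, except the constant $C_0$ below.

\medskip\noindent\underline{\emph{For the spikes:}}
\begin{itemize}
\item[\textbf{(K1)}] $L(x,y)=\sum_{a\le n}\lambda_a\phi_a(x)\phi_a(y)$, with $\phi_a$ orthonormal and $|\lambda_a|\le C_0N^{-1/2}$. The vector $\phi=(\phi_a)$ satisfies $|\phi|^2\le C_0N$ everywhere, and $\int e^{\langle\theta,\phi\rangle}d\PX\le e^{C_0|\theta|^2}$ for all $\theta$. The case $L=0$ is allowed.
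\end{itemize}
\underline{\emph{For the remainder:}}
\begin{itemize}
\item[\textbf{(K2)}] $\sup_x\iint R(x,y,\omega)^4\,\PX(dy)\,d\omega\le C_0$, and $\sqrt N\op{r_1}\to0$.
\end{itemize}
\underline{\emph{For the variances:}}
\begin{itemize}
\item[\textbf{(K3)}] $\op{r_2-v}\to0$ and $\op{L^2-w}\to0$, for some numbers $v,w\in[0,C_0]$.
\end{itemize}

\begin{theo}[Gaussian Equivalence for General Kernels]\label{thm:kernel}
Under (K1)--(K3), $J\simeq\JG$.
\end{theo}

No independence between $L$ and $R$ is assumed, and $R$ need not depend on $\omega$.

\subsection{Local Learning Rules}

A \textbf{local learning rule} is a function $F:\{\pm1\}^p\times[0,1]\to\R$. With $x_i$ uniform on $\{\pm1\}^p$, it defines the couplings
\[
J^F_{ij}=N^{-1/2}F(\xi_i^1\xi_j^1,\dots,\xi_i^p\xi_j^p,\omega_{ij}).
\]
Put $\chi_S(z)=\prod_{\mu\in S}z_\mu$ and $\widehat F(S)=\E[F(z,\omega)\chi_S(z)]$.

\begin{theo}[Criterion for Learning Rules]\label{thm:rules}
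Assume $p\le C_0N$, $\E F=0$, $\E F^4\le C_0$ and $\max_{S\ne\emptyset}|\widehat{F^2}(S)|\to0$. Let $\mathcal A$ consist of all singletons and at most $C_0$ other non-empty sets, and assume $\sqrt N|\widehat F(S)|\le C_0$ on $\mathcal A$. Put $v=\E F^2-\sum_{S\in\mathcal A}\widehat F(S)^2$. Then
\[
J^F\simeq\frac1{\sqrt N}\Big(\sum_{S\in\mathcal A}\widehat F(S)\chi_S(x_i)\chi_S(x_j)+\sqrt v\,g_{ij}\Big)_{i\neq j}
\quad\Longleftrightarrow\quad
\sqrt N\max_{S\notin\mathcal A}|\widehat F(S)|\to0 .
\]
\end{theo}

For example, random dilution $F=c^{-1}\ind_{\omega\le c}Z_p$ with $p\sim\alpha N$ satisfies the criterion, with $v=1/c-1$. So for even $p$, the clipped rule $\sqrt{\pi/2}\,\sign$ is equivalent to keeping each Hebbian synapse with probability $2/\pi$.

A second example is Parisi's memory that forgets \cite{Par}, whose thermodynamics is studied in \cite{vHKK} and recently in \cite{Lep}. Fix $A>0$, and set
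\[
Y_0=0,\qquad Y_\mu=[Y_{\mu-1}+N^{-1/2}z_\mu]_A,\qquad
\mathsf M_\mu=\max_{\mu\le l\le p}\big|Y_{\mu-1}+N^{-1/2}(z_\mu+\dots+z_l)\big| .
\]

\begin{cor}[Bounded Synapses]\label{cor:bounded}
For $p\le C_0N$, the rule $F=Y_p$ satisfies the assumptions and the criterion of Theorem~\ref{thm:rules}, with $\mathcal A$ the set of singletons. The weights are $\sqrt N\,\widehat F(\{\mu\})=\Pp(\mathsf M_\mu<A)+o(1)$, uniformly in $\mu$.
\end{cor}

\subsection{Sampled Pseudo-Random Graphs}

Let $\mathsf P_*:=\lim N^{-3/2}\,\E\max_{\sigma\in\{\pm1\}^N}\sum_{i<j}g_{ij}\sigma_i\sigma_j\approx0.763$. This constant governs the maximum cut of Erd\H os--R\'enyi graphs \cite{DMS}.

\begin{cor}[Maximum Cut]\label{cor:cut}
Fix $\varrho\in(0,1)$. Let $W_N:\X^2\to[0,1]$ be symmetric, with $\sqrt N\op{W_N-\varrho}\to0$. Given the $x_i$, join each pair $i,j$ independently with probability $W_N(x_i,x_j)$. Then, in probability,
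\[
\mathrm{MaxCut}=\frac{\varrho N^2}4+\Big(\frac{\mathsf P_*}2\sqrt{\varrho(1-\varrho)}+o(1)\Big)N^{3/2}.
\]
\end{cor}

This applies to $N=o(n)$ vertices sampled from the Paley graph on $n$ vertices, where $\op{W_N-1/2}\le n^{-1/2}$. It also applies to any inner-product graph of density $\varrho$ on $\mathbb S^{d-1}$ with $d\gg N$. Indeed, every non-constant space of spherical harmonics has dimension at least $d$, so $\op{W_N-\varrho}\le d^{-1/2}$. By comparison, the hard geometric graph is close to an Erd\H os--R\'enyi graph in total variation only for $d\gg N^3$ \cite{BDER}.

\section{Outline of the Proof}\label{sec:outline}

Expanding $f$ in a single pattern, as in \cite{GKKMZ}, produces a spike of weight $\vartheta_1p^{-1/2}$. Every term that involves two or more patterns has weight $o(p^{-1/2})$, except possibly the product of all of them. This is hypothesis (K2), and it is checked in Sec.~\ref{sec:rules}.

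To prove Theorem~\ref{thm:kernel}, we replace $R$ by Gaussian noise one neuron at a time, leaving $L$ in place. Reducing such a Lindeberg scheme to a central limit theorem for a few projections is the strategy of \cite{HL,MS}. Two further ingredients are needed here.

First, the field on a new neuron must be Gaussian for \emph{all} configurations of the others, and independent of the field created by $L$. We add the terms of this field one by one, expand to second order, and average the derivatives. The resulting error is bounded through $\op{r_1}$, except at a few bad indices. Many bad indices occur only with probability $e^{-CN}$, for arbitrarily large $C$, which allows a union bound (Proposition~\ref{prop:clt}).

Second, the fields are unbounded, and we have no bound on $\op J$. We prove that they are uniformly integrable (Lemma~\ref{lem:ui}), and transfer this to a single neuron by exchangeability (Lemma~\ref{lem:trunc}).

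\section{Analysis of the Cavity Fields}\label{sec:fields}

We assume (K1)--(K3) in this section and the next. Orthonormality gives $n\le C_0N$. Let $\Phi=(\phi_a(x_i))_{i,a}$ and $\Theta=N^{-1/2}\op\Phi$. The rows of $\Phi$ are independent, centered, isotropic and sub-Gaussian. Hence $\Pp(\op\Phi>\sqrt N+C(\sqrt n+y))\le2e^{-y^2}$ for $y\geq0$ \cite[Thm.~4.6.1]{Ver}. Therefore, for some $C_1$,
\begin{equation}\label{eq:K1}
\E\Theta^4\le C,\qquad\Pp(\Theta>C_1)\to0,\qquad\sup_x\int L(x,y)^4\,\PX(dy)\le C .
\end{equation}
The last bound holds because $\phi$ is sub-Gaussian and $\sum_a\lambda_a^2\phi_a(x)^2\le C$. Writing $\langle h,(Lr_1)h'\rangle=\sum_a\lambda_a\langle h\phi_a,r_1(h'\phi_a)\rangle$ and using Cauchy--Schwarz, we also get
\begin{equation}\label{eq:Lr}
\op{Lr_1}\le\max_a|\lambda_a|\,\sup|\phi|^2\,\op{r_1}\le C\sqrt N\op{r_1}\to0 .
\end{equation}

We denote by $\E_\circ$ the expectation over a fresh point $x\sim\PX$ and fresh variables $(\omega_j,g_j)_{j\le N}$, with everything else fixed.

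\subsection{Second Moments}

The following form of symmetrization and contraction \cite[Ch.~4]{LT} is standard.

\begin{lem}\label{lem:sym}
Let $\eta_1,\dots,\eta_N$ be i.i.d., let $(h_b)_b$ be a separable family of integrable functions, and let $c(b)\ge0$. With independent uniform signs $\epsilon_j$,
\[
\E\sup_b\Big[\sum_j|h_b(\eta_j)|-2c(b)\Big]\le\sup_b\big[N\E|h_b(\eta_1)|-c(b)\big]+\E\sup_b\Big[2\sum_j\epsilon_jh_b(\eta_j)-c(b)\Big].
\]
\end{lem}

\begin{proof}
Center the sum and symmetrize with an independent copy. This gives the bound with $|h_b|$ in place of $h_b$ in the last term. The absolute values can then be removed one at a time. Indeed, for any numbers $A_b,y_b$,
\[
\sup_{b,b'}\big(A_b+A_{b'}+|y_b|-|y_{b'}|\big)\le\sup_{b,b'}\big(A_b+A_{b'}+|y_b-y_{b'}|\big)=\sup_{b,b'}\big(A_b+A_{b'}+y_b-y_{b'}\big).\qedhere
\]
\end{proof}

The next proof contains a version of the cut-norm sampling bound of Rudelson and Vershynin \cite{RV}.

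\begin{lem}\label{lem:second}
Let $D(x,y,\omega)$ be symmetric in $x,y$, with $\sup_y\iint D^2\,\PX(dx)\,d\omega\le C$, and put $\bar D=\int D\,d\omega$. There is a function $\Gamma_D\ge0$ of $x_1,\dots,x_N$ such that $\E\Gamma_D\le C(N^2\op{\bar D}^2+N^{3/2}\op{\bar D})$ and
\[
\E_\circ\Big(\sum_jb_jD(x,x_j,\omega_j)\Big)^2\le C|b|^2+\Gamma_D\qquad\text{for all }b\in[-1,1]^N .
\]
\end{lem}

\begin{proof}
Let $K(y,y')=\int\bar D(x,y)\bar D(x,y')\,\PX(dx)$, so that $\op K=\op{\bar D}^2$ and $\|K\|_2\le C\op{\bar D}$. Expanding the square gives the inequality with
\[
\Gamma_D=\sup_{a,b\in[-1,1]^N}\sum_{i\ne j}a_jb_iK(x_i,x_j).
\]
Let $I\subset[N]$ be a uniform random subset. For $i\neq j$, the event $\{i\in I,\,j\notin I\}$ has probability $1/4$. Hence, for an independent copy $(y_j)$ of $(x_j)$,
\[
\E\Gamma_D\le4\,\E\sup_b\sum_j\Big|\sum_ib_iK(x_i,y_j)\Big| .
\]
Apply Lemma~\ref{lem:sym} to the $y_j$, with $c=0$. The term with signs is at most $2\sum_i\E|\sum_j\epsilon_jK(x_i,y_j)|\le2N^{3/2}\|K\|_2$. The other term is $N\,\E\sup_h\sum_i|(Kh)(x_i)|$, where $h$ ranges over functions bounded by $1$. Applying Lemma~\ref{lem:sym} to the $x_i$ bounds it by $N(N\op K+2\sqrt N\|K\|_2)$.
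\end{proof}

Put $\Gamma:=\Gamma_R/N$. By (K2), $\E\Gamma\to0$. For $0\le m\le N$, the couplings of a new neuron \textbf{of type $m$} are
\[
\kappa^m_j:=N^{-1/2}\big(L(x,x_j)+R(x,x_j,\omega_j)\ind_{j\le m}+\sqrt v\,g_j\ind_{j>m}\big).
\]
Fix an integer $d$. For $b\in([-1,1]^d)^N$, split the field on this neuron as
\begin{equation}\label{eq:split}
\sum_j\kappa_j^mb_j=\theta(b)\phi(x)+V_m(b),\qquad
V_m(b):=N^{-1/2}\Big(\sum_{j\le m}b_jR(x,x_j,\omega_j)+\sqrt v\sum_{j>m}b_jg_j\Big).
\end{equation}
Here $\theta(b)$ is the $d\times n$ matrix with columns $N^{-1/2}\lambda_a\sum_j\phi_a(x_j)b_j$. By (K1) and Lemma~\ref{lem:second},
\begin{equation}\label{eq:L2}
|\theta(b)|\le C\Theta,\qquad\E_\circ|V_m(b)|^2\le C\Big(\frac1N\sum_j|b_j|^2+\Gamma\max_j|b_j|^2\Big).
\end{equation}

\subsection{Uniform Integrability}

For $0\le m\le N$, define the hybrid matrix $J^{(m)}$ by $J^{(m)}_{ij}=J_{ij}$ if $\max(i,j)\le m$, and $J^{(m)}_{ij}=\JG_{ij}$ otherwise. Thus $J^{(N)}=J$ and $J^{(0)}=\JG$. For a symmetric matrix $A$ and $t>0$, put
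\begin{equation}\label{eq:M}
M_t(A):=\sup_{a,b\in[-1,1]^N}\big[\langle b,Aa\rangle-t\|b\|_1\big]=\sup_a\sum_i\big(|(Aa)_i|-t\big)_+=\sup_b\big[\|Ab\|_1-t\|b\|_1\big].
\end{equation}
We have $M_{t+t'}(A+A')\le M_t(A)+M_{t'}(A')$, and passing to a principal submatrix does not increase $M_t$. Since $(|h|-t)_+\le h^2/4t$, we also have $M_t(A)\le N\op A^2/4t$.

\begin{lem}[Uniform Integrability]\label{lem:ui}
$\E M_t(J^{(m)})\le N(C/t+o(1))$, uniformly in $m$ and $t>0$.
\end{lem}

\begin{proof}
The part of $J^{(m)}$ coming from $L$ has operator norm at most $C(1+\Theta^2)$. The Gaussian part has operator norm at most twice that of a full Gaussian Wigner matrix. Both norms are bounded in $L^2$. It remains to treat $A=N^{-1/2}(R(x_i,x_j,\omega_{ij}))_{i\ne j}$.

Decouple with a random subset, as in the proof of Lemma~\ref{lem:second}. This gives
\[
\E M_t(A)\le4\,\E\sup_b\Big[\sum_j|h_b(\eta_j)|-\frac t4\|b\|_1\Big],\qquad h_b(\eta_j)=N^{-1/2}\sum_ib_iR(x_i,y_j,\omega'_{ij}),
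\]
where the $\eta_j=(y_j,(\omega'_{ij})_i)$ are fresh and i.i.d. Apply Lemma~\ref{lem:sym} given the $x_i$, with $c(b)=t\|b\|_1/8$. By Lemma~\ref{lem:second}, the first term is at most
\[
\sup_b\big[C\sqrt{N\|b\|_1}+N\sqrt\Gamma-t\|b\|_1/8\big]\le CN/t+N\sqrt\Gamma .
\]
The second term equals $\sum_i\E(2|e_i|-t/8)_+$, where $e_i=N^{-1/2}\sum_j\epsilon_jR(x_i,y_j,\omega'_{ij})$. Since $\E e_i^2\le C$, it is at most $CN/t$.
\end{proof}

\subsection{A Uniform Central Limit Theorem}

\begin{prop}[Uniform Gaussianity of the Field]\label{prop:clt}
Fix $d$ and $\Lambda$. Let $\mathcal G$ be a deterministic family of at most $e^{\Lambda N}$ measurable functions $\psi:\X\times\R^d\to[-1,1]$, each $1$-Lipschitz in its second argument. Then
\[
\E\,\max_{m\le N}\ \max_{\psi\in\mathcal G}\ \sup_{b\in([-1,1]^d)^N}\big|\E_\circ\psi(x,V_m(b))-\E_\circ\psi(x,V_0(b))\big|\to0 .
\]
\end{prop}

\begin{proof}
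Fix $\eps\in(0,1)$. Convolve each $\psi$ in its second argument with a Gaussian of width $\eps$, and round $b$ to a grid of mesh $\eps$. By \eqref{eq:L2} this costs at most $C\eps(1+\sqrt\Gamma)$. There are now at most $e^{C_\eps N}$ pairs $(\psi,b)$, and the first three derivatives of each $\psi$ are bounded by $C_\eps$.

\medskip\noindent\textit{Step 1: good and bad indices.} Fix one pair $(\psi,b)$. We label the indices $j=1,\dots,N$ in turn as good or bad, in such a way that the label of $j$ depends only on $x_1,\dots,x_j$. We set $\zeta_j=R(x,x_j,\omega_j)$ if $j$ is good, and $\zeta_j=\sqrt v\,g_j$ if $j$ is bad. Given the labels before $j$, let
\[
U_j=N^{-1/2}\Big(\sum_{l<j}b_l\zeta_l+\sqrt v\sum_{l>j}b_lg_l\Big).
\]
Average the derivatives of $\psi$ over the variables $\omega_l,g_l$, with $x$ fixed:
\[
h_j(x)=\E_{\omega,g}\langle b_j,\nabla\psi(x,U_j)\rangle,\qquad
h'_j(x)=\E_{\omega,g}\langle b_j,\nabla^2\psi(x,U_j)\,b_j\rangle .
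\]
These functions are bounded by $C_\eps$ and are determined by $x_1,\dots,x_{j-1}$. Call $j$ \textbf{good} if
\[
\sqrt N\,|(r_1h_j)(x_j)|\le\eps\qquad\text{and}\qquad|((r_2-v)h'_j)(x_j)|\le\eps,
\]
where the kernels act as integral operators. By Markov's inequality, the conditional probability that $j$ is bad, given $x_1,\dots,x_{j-1}$, is at most
\[
\delta_N:=C_\eps\big(\sqrt N\op{r_1}+\op{r_2-v}\big)\to0 .
\]
Hence $\eps N$ or more indices are bad with probability at most $2^N\delta_N^{\eps N}$. By a union bound, with probability tending to one, every pair $(\psi,b)$ has fewer than $\eps N$ bad indices.

\medskip\noindent\textit{Step 2: expansion at the good indices.} Let
\[
\widetilde V_m=N^{-1/2}\Big(\sum_{j\le m}b_j\zeta_j+\sqrt v\sum_{j>m}b_jg_j\Big).
\]
Then $\widetilde V_j=U_j+N^{-1/2}b_j\zeta_j$ and $\widetilde V_{j-1}=U_j+N^{-1/2}\sqrt v\,b_jg_j$. These coincide if $j$ is bad. If $j$ is good, expand both around $U_j$, which involves neither $\omega_j$ nor $g_j$. Using the moment bound in (K2), we get
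\[
\E_\circ\psi(x,\widetilde V_j)-\E_\circ\psi(x,\widetilde V_{j-1})=\frac{(r_1h_j)(x_j)}{\sqrt N}+\frac{((r_2-v)h'_j)(x_j)}{2N}+O(C_\eps N^{-3/2}).
\]
Since $\widetilde V_0=V_0(b)$, summing over $j\le m$ gives $|\E_\circ\psi(x,\widetilde V_m)-\E_\circ\psi(x,V_0(b))|\le2\eps+C_\eps N^{-1/2}$.

\medskip\noindent\textit{Step 3: the bad indices.} Let $b'$ be $b$ restricted to the bad indices. Then $V_m(b)-\widetilde V_m=V_m(b')-V_0(b')$. The bound \eqref{eq:L2} holds for all vectors at once, so it applies to $b'$. On the event of Step 1, it gives $\E_\circ|V_m(b)-\widetilde V_m|\le C(\eps+\Gamma)^{1/2}$.

The quantity in the statement is at most $2$, so the limit superior of its expectation is at most $C\sqrt\eps$. Let $\eps\to0$.
\end{proof}

\section{Analysis for General Kernels}\label{sec:kernels}

Fix a test Hamiltonian. Convolving $\Psi$ and $u(x,s,\cdot)$ with a narrow Gaussian changes $\F_N$ by a uniformly small amount. So we assume that their derivatives of orders one to three are bounded.

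\subsection{Removing One Neuron}

Consider the model with couplings $J^{(m)}$. In this subsection we write $J$ for $J^{(m)}$, $\Z$ for its partition function and $\langle\cdot\rangle$ for its Gibbs average. Let $T(\sigma)$ be the argument of $\Psi$ in \eqref{eq:H}, and put
\[
T_i=\frac1N\sum_{j\ne i}u\big(x_j,\sigma_j,(J\sigma)_j-J_{ji}\sigma_i\big),\qquad D_i=N(T-T_i),\qquad X_i=N\Psi(T)-N\Psi(T_i).
\]
Let $\Z_i$ and $\langle\cdot\rangle_i$ be the partition function and Gibbs average of $N\Psi(T_i)$ on $\Sigma^N$. They depend neither on $x_i$ nor on the $i$-th row of $J$. We have $\Z=\Z_i\langle e^{X_i}\rangle_i$ and $|X_i|\le C|D_i|$.

Given the rest of the disorder, $x_i$ and the $i$-th row are distributed as $x$ and $(\kappa_j)_{j\ne i}$. Here $\kappa=\kappa^m$ if $i\le m$, and $\kappa=\kappa^0$ if $i>m$. We substitute these fresh variables whenever we take this conditional expectation. Expanding $u$ around the fields without neuron $i$ gives
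\begin{equation}\label{eq:taylor}
D_i=u\Big(x,\sigma_i,\sum_j\kappa_j\sigma_j\Big)+\sum_j\kappa_ja_j+\frac12\sum_j\kappa_j^2c_j+O\Big(\sum_j|\kappa_j|^3\Big).
\end{equation}
The sums run over $j\neq i$. The vectors $a_j,c_j\in\R^q$ are the first and second derivatives of $u(x_j,\sigma_j,\cdot)$ in the direction $\sigma_i$. They are bounded, and they do not depend on the fresh variables. If we stop at first order, the remainder is $O(\sum_j\kappa_j^2)$. So \eqref{eq:split}, \eqref{eq:L2} and the fourth-moment bounds give
\begin{equation}\label{eq:D2}
\max_\sigma\E_\circ|D_i|^2\le C(1+\Theta^2+\Gamma).
\end{equation}

\begin{lem}[Truncation Lemma]\label{lem:trunc}
Put $n_i=m$ if $i\le m$, and $n_i=N-m$ otherwise. Uniformly in $m$, $i$ and $t>0$,
\[
\E\big|\log\Z-\log\Z_i-\log\langle e^{[X_i]_t}\rangle_i\big|\le\frac N{n_i}\Big(\frac Ct+o(1)\Big).
\]
\end{lem}

\begin{proof}
Let $E=\log\langle e^{X_i}\rangle_i-\log\langle e^{[X_i]_t}\rangle_i$. By Jensen's inequality,
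\[
E=-\log\langle e^{[X_i]_t-X_i}\rangle\le\langle(X_i-t)_+\rangle .
\]
Now let $\langle\cdot\rangle'$ be $\langle\cdot\rangle_i$ tilted by $e^{[X_i]_t}$. Its density is at most $1$ on $\{X_i<-t\}$. Hence
\[
E=\log\langle e^{X_i-[X_i]_t}\rangle'\ge-\langle(-X_i-t)_+\rangle'\ge-\langle(-X_i-t)_+\rangle_i .
\]
By \eqref{eq:D2}, the last average has expectation at most $C/t$.

To bound $\langle(X_i-t)_+\rangle$, expand $u$ around the full fields $(J\sigma)_j$ instead. This gives
\[
|X_i|\le C\Big(1+\sum_jJ_{ij}^2+\sum_{c\le k+qk}|(Ja^c)_i|\Big).
\]
The vectors $a^c\in[-1,1]^N$ are the coordinates of $\sigma_j$ and, up to a constant factor, of $\nabla u(x_j,\sigma_j,(J\sigma)_j)$. They do not depend on $i$. By \eqref{eq:M},
\[
\max_\sigma\sum_i(X_i-t)_+\le\frac Ct\sum_i\Big(1+\sum_jJ_{ij}^2\Big)^2+CM_{t/C}(J).
\]
By Lemma~\ref{lem:ui}, the expectation of the right side is at most $N(C/t+o(1))$. The model is invariant in law under permutations of $\{1,\dots,m\}$ and of $\{m+1,\dots,N\}$. So $\E\langle(X_i-t)_+\rangle$ takes the same value for all $n_i$ indices in the block of $i$, and the claim follows.
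\end{proof}

\subsection{Replacing One Neuron}

The matrices $J^{(m)}$ and $J^{(m-1)}$ differ only in row and column $m$. They therefore have the same $\Z_m$ and the same $\langle\cdot\rangle_m$. Write $X^{+}$ and $X^{-}$ for $X_m$ in these two models. They correspond to $\kappa=\kappa^m$ and $\kappa=\kappa^0$.

\begin{lem}[Replacement Lemma]\label{lem:swap}
For fixed $t$, uniformly in $m$,
\[
\E\log\langle e^{[X^+]_t}\rangle_m-\E\log\langle e^{[X^-]_t}\rangle_m\to0 .
\]
\end{lem}

\begin{proof}
Approximate the logarithm by a polynomial on $[e^{-t},e^t]$. Since $\langle\cdot\rangle_m$ does not involve the fresh variables, it suffices to show that, for each fixed $\ell$ and uniformly in $m$,
\begin{equation}\label{eq:rep}
\E\max_{\sigma^1,\dots,\sigma^\ell}\Big|\E_\circ\prod_{l\le\ell}e^{[X^+(\sigma^l)]_t}-\E_\circ\prod_{l\le\ell}e^{[X^-(\sigma^l)]_t}\Big|\to0 .
\end{equation}
In this proof, constants may depend on $t$ and $\ell$.

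\medskip\noindent\textit{Step 1: averaging the second derivatives.} We claim that
\begin{equation}\label{eq:quad}
\E\max_{m}\sup_{c\in[-1,1]^N}\E_\circ\Big|\sum_jc_j\Big((\kappa^m_j)^2-\frac{v+w}N\Big)\Big|\to0 .
\end{equation}
For the indices $j\le m$, apply Lemma~\ref{lem:second} to $D=(L+R)^2-v-w$. Its mean is $\bar D=(L^2-w)+2Lr_1+(r_2-v)$, and $\op{\bar D}\to0$ by (K3) and \eqref{eq:Lr}. For the indices $j>m$, apply it to $D=(L+\sqrt v\,g)^2-v-w$, whose mean is $L^2-w$. In both cases $\E\Gamma_D=o(N^2)$, which proves \eqref{eq:quad}.

Next, $X^\pm=\langle\gamma,D_m\rangle+O(|D_m|^2/N)$ with $\gamma=\nabla\Psi(T_m)$, and $\E_\circ\sum_j|\kappa_j|^3\le CN^{-1/2}$. By \eqref{eq:taylor}, \eqref{eq:D2} and \eqref{eq:quad}, we may therefore replace $X^\pm$ in \eqref{eq:rep} by
\[
\Big\langle\gamma,\ u\Big(x,\sigma_m,\sum_j\kappa_j\sigma_j\Big)+\sum_j\kappa_ja_j+\bar c\Big\rangle,\qquad\bar c=\frac{v+w}{2N}\sum_jc_j .
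\]

\noindent\textit{Step 2: a deterministic family of test functions.} After this replacement, each product in \eqref{eq:rep} has the form $\psi_\varpi(x,\sum_j\kappa_jb_j)$. Here $b_j\in[-1,1]^d$, with $d=\ell(k+q)$, lists $\sigma_j$ and $a_j/C$ for the $\ell$ configurations, and $b_m=0$. The parameter $\varpi$ lists their values of $(\sigma_m,\gamma,\bar c)$, and it lies in a fixed bounded set. Both $b$ and $\varpi$ are the same in the two models.

The function $\psi_\varpi(x,y)$ is deterministic, bounded by $C$ and $C$-Lipschitz in $y$. Moving the entries $\gamma,\bar c$ by $\eps$ changes it by at most $C\eps(1+|y|)$. So we may restrict $\varpi$ to a finite net, at an expected cost of at most $C\eps$.

Now use \eqref{eq:split}. On the event $\{\Theta\le C_1\}$, the matrix $\theta(b)$ lies in a fixed ball of dimension $dn\le CN$. This ball has a deterministic $\eps$-net with at most $e^{C_\eps N}$ points. Since the $\phi_a$ are orthonormal, replacing $\theta(b)$ by a nearest point $\theta$ of the net costs at most $C\eps$.

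The functions $(x,y)\mapsto\psi_\varpi(x,\theta\phi(x)+y)$, divided by a constant, form a family to which Proposition~\ref{prop:clt} applies. So the limit superior in \eqref{eq:rep} is at most $C\eps$, for every $\eps>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kernel}}

\begin{proof}
\textit{Step 1: expectations.} Fix $\delta\in(0,1/2)$ and put $m_0=\lfloor\delta N\rfloor$. For $m_0<m\le N-m_0$, apply Lemma~\ref{lem:trunc} with $i=m$ to both $J^{(m)}$ and $J^{(m-1)}$. In both cases $n_i\geq\delta N$. Together with Lemma~\ref{lem:swap}, summing over $m$ gives
\[
|\E\F_N(J^{(N-m_0)})-\E\F_N(J^{(m_0)})|\le\frac C{\delta t}+o(1)
\]
for every fixed $t$. The left side therefore tends to $0$.

It remains to treat the two ends. If $0\le m-m'\le\delta N$, then $J^{(m)}-J^{(m')}$ is supported on at most $\delta N$ rows and the corresponding columns. By \eqref{eq:M},
\[
\cut{J^{(m)}-J^{(m')}}\le4t\delta N+2M_t(J^{(m)})+2M_t(J^{(m')}).
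\]
Take $t=\delta^{-1/2}$. By \eqref{eq:lip} and Lemma~\ref{lem:ui}, each end costs at most $C\sqrt\delta+o(1)$. Letting $\delta\to0$ gives $\E\F_N(J)-\E\F_N(\JG)\to0$.

\medskip\noindent\textit{Step 2: concentration.} Take $m\in\{0,N\}$, so that $n_i=N$ for all $i$. Let $\E_i$ be the conditional expectation given the points $x_j$ and the variables $\omega_{jl},g_{jl}$ with $j,l\le i$. Then $\E_i\log\Z_i=\E_{i-1}\log\Z_i$, and so
\[
\log\Z-\E\log\Z=\sum_i(\E_i-\E_{i-1})(\log\Z-\log\Z_i).
\]
By Lemma~\ref{lem:trunc}, $\log\Z-\log\Z_i$ is a variable bounded by $t$, plus an error of $L^1$ norm at most $C/t+o(1)$. The bounded parts give orthogonal martingale differences. Hence $\E|\F_N-\E\F_N|\le2tN^{-1/2}+C/t+o(1)$. Let $N\to\infty$ and then $t\to\infty$.
\end{proof}

\section{Analysis for Learning Rules}\label{sec:rules}

On the cube, a kernel that is a function $K$ of the coordinate-wise product of its arguments has eigenfunctions $\chi_S$ and eigenvalues $\widehat K(S)$. Its operator norm is therefore $\max_S|\widehat K(S)|$. Put $\partial_\mu F=\frac12(F|_{z_\mu=1}-F|_{z_\mu=-1})$. For distinct $\mu,\nu\in S$,
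\begin{equation}\label{eq:diff}
\widehat F(S)=\E[\chi_{S\setminus\{\mu\}}\,\partial_\mu F]=\E[\chi_{S\setminus\{\mu,\nu\}}\,\partial_\nu\partial_\mu F].
\end{equation}

\subsection{General Rules}

\begin{proof}[Proof of Theorem~\ref{thm:rules}]
Let $L=\sum_{S\in\mathcal A}\widehat F(S)\chi_S$, $R=F-L$ and $w=\E L^2$. The vector $(\chi_S)_{S\in\mathcal A}$ consists of independent signs and boundedly many further centered signs. By H\"older's inequality it is sub-Gaussian, so (K1) holds. By \eqref{eq:K1}, $\E R^4\le C$.

\emph{Sufficiency.} The criterion says exactly that $\sqrt N\op{r_1}\to0$, so (K2) holds. A non-empty set is the symmetric difference of at most $C$ pairs from $\mathcal A$, so $\op{L^2-w}\le C/N$. Finally,
\[
r_2-v=\Big(\int F^2d\omega-\E F^2\Big)-2Lr_1-(L^2-w).
\]
This tends to $0$ in operator norm, by the assumption on $\widehat{F^2}$ and by \eqref{eq:Lr}. So (K3) holds, and Theorem~\ref{thm:kernel} applies.

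\emph{Necessity.} Suppose that $\sqrt N|\widehat F(S)|\ge c>0$ along a subsequence, with $S=S_N\notin\mathcal A$. Let $\varsigma$ be the sign of $\widehat F(S)$ and put $\tau_i=\chi_S(x_i)$. Consider the test Hamiltonian $H(\sigma)=\varsigma\langle\sigma,J\sigma\rangle-\Lambda\|\sigma-\tau\|_1$ on $\{\pm1\}^N$.

For $J=J^F$ we have $\E\max H\ge\E H(\tau)\ge c(N-1)$. For $J=\JG$ we have $\E H(\tau)=0$, because $\chi_S$ is orthogonal to the characters in $\mathcal A$. Moreover,
\[
H(\sigma)-H(\tau)\le2\op{\JG}\sqrt{2N\|\sigma-\tau\|_1}-\Lambda\|\sigma-\tau\|_1\le2N\op{\JG}^2/\Lambda .
\]
So $\E\max H\le CN/\Lambda$ in the Gaussian model. For large $\Lambda$ the two ground states differ.
\end{proof}

\subsection{Functions of the Hebbian Sum}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F=f(Z_p)-\bar f_p$, and let $\mathcal A$ consist of the singletons and $[p]$. Since $Z_p$ is sub-Gaussian, the central limit theorem gives $\E h(Z_p)\to\E h(G)$ for every almost everywhere continuous $h$ of polynomial growth. In particular $\E F^4\le C$, and
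\[
\sqrt p\,\widehat F(\{\mu\})=\E[Z_pf(Z_p)]\to\vartheta_1,\qquad\sqrt p\,\widehat F([p])=\rho_p .
\]

\noindent\textit{Step 1: smooth functions.} Let $h$ have bounded first and second derivatives. Write $Z_p=Z'+p^{-1/2}z_\mu+p^{-1/2}z_\nu$ and expand $h$ around $Z'$. This gives $|\partial_\mu h(Z_p)|\le\|h'\|_\infty p^{-1/2}$ and $|\partial_\nu\partial_\mu h(Z_p)|\le\|h''\|_\infty p^{-1}$. By \eqref{eq:diff}, the first bound holds for all Fourier coefficients of $h(Z_p)$ with $|S|\ge1$, and the second for all those with $|S|\ge2$.

\medskip\noindent\textit{Step 2: smooth approximations.} Choose $h\in C_c^\infty$ with $\E(f-h)^2(G)\le\eps^2$. The Fourier coefficients of $(f-h)(Z_p)$ depend only on $|S|$, and $\binom p{|S|}\ge p$ for $1\le|S|\le p-1$. By Parseval's identity, these coefficients are at most $(\eps+o(1))p^{-1/2}$. Combining this with Step 1 and letting $\eps\to0$ gives
\[
\sqrt p\max_{2\le|S|\le p-1}|\widehat F(S)|\to0 .
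\]
Approximating $f^2$ in the same way shows that the Fourier coefficients of $f^2(Z_p)$ with $S\neq\emptyset$ tend to $0$ uniformly. This also holds for $f(Z_p)$, and hence for $F^2$.

\medskip\noindent\textit{Step 3: the parity coefficient.} Suppose that $V$ is non-decreasing and $|f(a)-f(b)|\le|V(a)-V(b)|$ for all $a,b$. Then, by \eqref{eq:diff},
\begin{equation}\label{eq:rho}
|\rho_p|\le\sqrt p\,\E|\partial_1F|\le\sqrt p\,\E\,\partial_1V(Z_p)=\E[Z_pV(Z_p)] .
\end{equation}
Taking $V=f_++f_-$ shows that $\rho_p$ is bounded. Theorem~\ref{thm:rules} now applies, with $v\to\Delta_f^2$. Replacing $\E[Z_pf(Z_p)]$ by $\vartheta_1$ and $v$ by $\Delta_f^2$ changes the comparison matrix by $o(1)$ in expected operator norm. By \eqref{eq:lip}, this proves \eqref{eq:main}.

For claim 1, choose $h$ with $h'\in C_c^\infty$ and $\E|f'-h'|(G)\le\eps$. By Step 1, the parity coefficient of $h$ tends to $0$. Apply \eqref{eq:rho} to $f-h$, with $V(a)=\int_0^a|f'-h'|$. Gaussian integration by parts gives $\limsup|\rho_p|\le\E[GV(G)]\le\eps$.

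For claim 2, take $V=f$ in \eqref{eq:rho}.

For claim 3, note that $F$ is odd, so $\rho_p=0$ for even $p$. For odd $p$, $\partial_1F$ is the indicator of $\{z_2+\dots+z_p=0\}$. On this event $z_2\cdots z_p=(-1)^{(p-1)/2}$. Hence $\widehat F([p])=(-1)^{(p-1)/2}\widehat F(\{1\})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:som}]
$P_N$ is the free energy of a test Hamiltonian, so the polynomially Lipschitz case follows from Theorem~\ref{thm:main}. Let $f$ be non-decreasing, so that $\vartheta_1\ge0$. Put $\xi^{p+1}_i=\chi(x_i)$. Let $P(\rho)$ be $P_N(\lin)$ with the term $\frac{\beta\rho}{2\sqrt{Np}}\langle\xi^{p+1},\sigma\rangle^2$ added to the exponent. The function $P$ is convex, non-decreasing and $C$-Lipschitz. By Theorem~\ref{thm:main} and its claim 2,
\[
\E\big|P_N(J^f)-P(\rho)\big|\to0\qquad\text{for }\rho=\min(\rho_p,\vartheta_1).
\]
Both $0$ and $\rho$ are at most $\vartheta_1$, so convexity gives $|P(\rho)-P(0)|\le|\rho|\,P'(\vartheta_1)$.

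At the value $\vartheta_1$, all $p+1$ patterns have the same weight. They are also exchangeable, because $(\xi_i^1,\dots,\xi_i^{p+1})$ is uniform among the sign vectors with product $1$. The potential $U$ involves only the first $\ell$ of them, so the other $p+1-\ell$ have the same mean squared overlap. Since $\sum_{\mu\le p+1}\langle\xi^\mu,\sigma\rangle^2\le N^2\Theta^2$, we get
\[
\E P'(\vartheta_1)\le\frac\beta{2N\sqrt{Np}}\cdot\frac{N^2\,\E\Theta^2}{p+1-\ell}=O(1/N).
\]
Ground states follow by multiplying $\beta$ and $U$ by a large constant.
\end{proof}

\subsection{Bounded Synapses}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
By symmetry $\E F=0$. We have $|F|\le A$ and $|\partial_\mu F|\le N^{-1/2}$, so $|\widehat{F^2}(S)|\le2AN^{-1/2}$ for $S\neq\emptyset$.

Let $z_\mu$ vary in $[-1,1]$. The derivative of $Y_p$ in $z_\mu$ is $N^{-1/2}\ind_{\mathsf M_\mu<A}$ almost everywhere, and $\partial_\mu F$ is its average. Changing $z_\mu$ and one later variable $z_\nu$ moves $\mathsf M_\mu$ by at most $4N^{-1/2}$. So outside the event $E_\mu=\{|\mathsf M_\mu-A|\le4N^{-1/2}\}$,
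\[
\partial_\mu F=N^{-1/2}\ind_{\mathsf M_\mu<A}\qquad\text{and}\qquad\partial_\nu\partial_\mu F=0\quad\text{for }\nu>\mu .
\]
By \eqref{eq:diff}, it remains to show that $\max_\mu\Pp(E_\mu)\to0$.

Pass to a subsequence along which $\mu/N\to t_1$ and $p/N\to t_2$. The sequence $(Y_\mu)$ is obtained by applying the Skorokhod reflection map on $[-A,A]$ to the linearly interpolated random walk. This map is continuous in the uniform norm \cite{KLRS}. By Donsker's theorem, $\mathsf M_\mu$ converges in law to $\max_{y\le t_2-t_1}|Y+B_y|$. Here $Y$ is a reflected Brownian motion at time $t_1$, and $B$ is an independent Brownian motion. Almost surely $|Y|<A$, and the extrema of $B$ over a non-trivial interval have no atoms. So the limit has no atom at $A$.
\end{proof}

\section{Profiles, Dynamics and Cuts}\label{sec:cons}

Every matrix in the pairs under consideration satisfies $\E M_t\le N(C/t+o(1))$. This follows from Lemma~\ref{lem:ui}, or from a bound on the operator norm. In particular $\E\cut J\le CN$. By \eqref{eq:M},
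\begin{equation}\label{eq:cont}
\|Jb\|_1\le t\|b\|_1+2M_t(J)\qquad\text{for all }b\in[-2,2]^N .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:dyn}]
Suppose that $u$ is defined for all $s\in[-1,1]^k$ and is Lipschitz in $s$ as well. Put $\mathcal E_N(J)=N^{-1}\sup H$, the supremum being over $([-1,1]^k)^N$. Restricting the spins to a grid of mesh $\eps$ changes $\mathcal E_N$ by at most $C\eps(1+\cut J/N)$. Hence
\begin{equation}\label{eq:gs}
\E|\mathcal E_N(J)-\mathcal E_N(J')|\to0 .
\end{equation}

\emph{Profiles.} With probability at least $1-\eps$, both profiles lie in the weakly compact set $\mathcal K$ of laws whose field coordinate has first moment at most $C/\eps$. On $\mathcal K$, the bounded-Lipschitz metric is within $\eps$ of
\[
d'(\nu,\nu')=\max_{c\le q}\Big|\int u_c\,d(\nu-\nu')\Big|,
\]
for a suitable finite family of bounded Lipschitz functions $u_c$. For fixed $\nu$, the quantity $-\inf_{\nu'\in\mathcal S_k(J)}d'(\nu,\nu')$ has the form $\mathcal E_N(J)$. Apply \eqref{eq:gs} to each $\nu$ in a finite $\eps$-net of $\mathcal K$. With probability $1-\eps-o(1)$, the distances to the two profiles then agree within $C\eps$ on all of $\mathcal K$. This bounds their Hausdorff distance by $C\eps$.

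\emph{Dynamics.} For $\tau\in([-1,1]^{T+1})^N$, define the defect
\[
\mathrm{def}(\tau)=\sum_i\Big(|\tau_i^0-\varphi_0(x_i)|+\sum_{l<T}\big|\tau_i^{l+1}-\varphi_{l+1}(x_i,\tau^l_i,(J\tau^l)_i)\big|\Big).
\]
Let $e_l=\|\tau^l-\sigma^l\|_1$. Then $e_0\le\mathrm{def}(\tau)$, and \eqref{eq:cont} gives, for any $t_l\ge1$,
\[
e_{l+1}\le\mathrm{def}(\tau)+Ct_le_l+CM_{t_l}(J).
\]
Choose $t_{T-1},t_{T-2},\dots,t_0$ in this order, each large in terms of $\eps$ and the previous choices. We obtain $\sum_le_l\le\Lambda\,\mathrm{def}(\tau)+N\mathcal R$, where $\Lambda$ is a constant, $\mathcal R$ does not depend on $\tau$, and $\E\mathcal R\le\eps+o(1)$. Therefore
\[
Q(J)\le\frac1N\sup_\tau\Big[\sum_i\varphi(x_i,\tau_i)-B\Lambda\,\mathrm{def}(\tau)\Big]\le Q(J)+B\mathcal R .
\]
The same holds for $J'$, with the same $\Lambda$. The middle term has the form $\mathcal E_N(J)$, so \eqref{eq:gs} concludes the proof.
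\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cut}]
Take $L=0$, $R=\ind_{\omega\le W_N}-\varrho$ and $v=\varrho(1-\varrho)$. Then $r_1=W_N-\varrho$ and $r_2=v+(1-2\varrho)r_1$, so Theorem~\ref{thm:kernel} applies. Write $\mathbf e=(1,\dots,1)$. The cut defined by $\sigma\in\{\pm1\}^N$ has size
\[
\frac\varrho4\big(N^2-\langle\mathbf e,\sigma\rangle^2\big)+\frac{\sqrt N}4\big(\langle\mathbf e,J\mathbf e\rangle-\langle\sigma,J\sigma\rangle\big).
\]
Equivalence with $\Sigma=\{1\}$ gives $\langle\mathbf e,J\mathbf e\rangle=o(N)$ in probability.

The maximizers of $-\langle\sigma,\JG\sigma\rangle$ form a uniformly distributed pair $\pm\sigma$, by sign symmetry of the $g_{ij}$. So they satisfy $\langle\mathbf e,\sigma\rangle=o(N)$ in probability. For every $\Lambda\ge0$, equivalence then gives
\[
\frac1N\max_\sigma\big[-\langle\sigma,J\sigma\rangle-\Lambda|\langle\mathbf e,\sigma\rangle|\big]\to2\mathsf P_*\sqrt v\qquad\text{in probability.}
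\]
The case $\Lambda=0$ yields the upper bound on the maximum cut.

For the lower bound, take a maximizer $\sigma$ with $\Lambda>0$. Flip $\lfloor|\langle\mathbf e,\sigma\rangle|/2\rfloor$ of its spins so that $|\langle\mathbf e,\sigma\rangle|\le1$. By \eqref{eq:cont} with $t=\Lambda/2$, this changes $\langle\sigma,J\sigma\rangle$ by at most $\Lambda|\langle\mathbf e,\sigma\rangle|+4M_{\Lambda/2}(J)$. The first term is paid for by the penalty. The second has expectation at most $N(C/\Lambda+o(1))$. Let $\Lambda\to\infty$.
\end{proof}

\end{document}
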